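\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}\newcommand{\bo}{\mathbf{o}}
\newcommand{\bt}{\boldsymbol{\tau}}\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Complete quantum holography with defocused biphotons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the far-field coincidences of two spatially entangled photons that have both crossed a thin hologram determine the hologram itself, in amplitude and phase, once it is moved out of the image plane of the crystal. One detection plane is enough, with no separate reference beam, no phase stepping and no genericity assumption. For a hologram engraved on a clear slide, the proof includes the length of the crystal and the walk-off. For a hologram behind an iris and a Gaussian biphoton, we prove uniqueness without any unscattered light, give an inversion formula, and obtain rates of convergence with the number of camera frames.
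\end{abstract}

\maketitle

Photon pairs from spontaneous parametric down-conversion (SPDC) can form coherent images in their coincidences even when each beam alone is incoherent. This is the basis of quantum holography \cite{abouraddy2001} and of two-photon imaging of phase objects \cite{abouraddy2004}. Devaux \emph{et al.} \cite{devaux} sent both photons of high-dimensional pairs through a two-dimensional phase hologram, and recovered the picture encoded in it by correlating two far-field cameras. In their description, a thin crystal is imaged on the hologram of transmission $t$, and the coincidence rate is the power spectrum of $E_pt^2$, where $E_p$ is the pump amplitude. Much of the information in the hologram is then lost. The spectral phase is not measured, $t(\bx)$ is confused with its twin $\overline{t(-\bx)}$, and the sign of $t$ can be changed at will at each point, so that all $(0,\pi)$ holograms look like a blank slide. Defocusing appears in \cite{devaux} as a defect, to which a strong zero order is attributed.

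Later methods reach the phase by adding something to this measurement. Examples are polarization entanglement with phase steps \cite{defienne2021}, a reference biphoton \cite{zia}, a nonlinear interferometer \cite{topfer,yoneda}, a microlens array \cite{zheng}, and detection in several planes, which yields $t^2$ \cite{dehghan}. Aberrations have also been retrieved computationally with entangled photons \cite{courme}. The work closest to ours is that of Liberman \emph{et al.} \cite{liberman}. They found numerically that, for a specially designed two-photon state, far-field coincidences fix one-dimensional objects of up to 30 discrete phases. They gave no proof of uniqueness, and left open the cases of two-dimensional and of absorbing objects.

In this paper, we prove that an ordinary SPDC source and a single far-field coincidence map determine a two-dimensional complex hologram, provided that it is defocused. We know of no earlier theorem of this kind. We treat first the arrangement of \cite{devaux}, then a hologram in an opaque mount, and lastly the explicit inversion and its noise. No experiment or simulation is reported.

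Let us specify the model. First, the fields are paraxial, the photons are monochromatic and degenerate, with wave number $k$ in air, and the gain is low. Secondly, the crystal has length $L$, one index $n$ describes diffraction inside it, and the pump amplitude at its center is $\exp(-2|\bx|^2/W)$. Thirdly, the hologram is thin, its transmission is a bounded measurable function, and it lies at a distance $z$ from the unit-magnification image of the center of the crystal. The relay may contain a Gaussian pupil $\exp(-\sigma^2|\bp|^2/4)$. All the parameters of the source are supposed known.

We label each slice of the crystal by $\ell$, equal to $2/k$ times the distance from its image to the hologram. Thus $\ell$ runs between $\ell_\pm=\ell_0\pm L/(nk)$, with $\ell_0=2z/k$. Adding the pairs born in all slices gives the angular spectrum incident on the hologram:
\begin{equation}\label{source}
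\widetilde\psi_0(\bp,\bq)=\int_{\ell_-}^{\ell_+}d\ell\;m(\ell)\exp\left[-\frac{W+\sigma^2+i\ell_0}{8}|\bp+\bq|^2-\frac{\sigma^2+i\ell}{8}|\bp-\bq|^2-i\bd_s\cdot\bp-i\bd_i\cdot\bq\right].
\end{equation}
Here $\bp$ and $\bq$ are the transverse wave vectors of the signal and the idler. The real displacements $\bd_s$ and $\bd_i$ are affine in $\ell$ and account for the walk-off. The weight $m$ is continuous and nowhere zero. For a uniform crystal it is a linear phase factor, and the integral is the usual sinc function. By a thin crystal we mean the single slice $\ell=\ell_0$, with $\bd_s=\bd_i=0$. The transmitted amplitude and the coincidence map are
\begin{equation}\label{map}
\psi(\bx,\by)=t(\bx)t(\by)\psi_0(\bx,\by),\qquad G(\bp,\bq)\propto|\widetilde\psi(\bp,\bq)|^2,
\end{equation}
where the tilde denotes the Fourier transform, with kernel $e^{-i\bp\cdot\bx-i\bq\cdot\by}$. The map $G$ is given by the covariance between the pixels of the two cameras \cite{defienne2018}. It comes from the same frames as the cross-correlation of \cite{devaux}, which is its projection on $\bp+\bq$.

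In all the cases below, $\widetilde\psi(\bp,\bq)=\Phi(-i\bp,-i\bq)$ for an entire function $\Phi(\bs,\bw)$ on $\mathbb{C}^2\times\mathbb{C}^2$, the Laplace transform of $\psi$. Dot products and squares of complex vectors involve no conjugation. A check denotes the twin: $\check\psi(\bx,\by)=\overline{\psi(-\bx,-\by)}$, whose Laplace transform is $\check\Phi(\bs,\bw)=\overline{\Phi(-\bar\bs,-\bar\bw)}$. Then $G$ is the restriction of $\Phi\check\Phi$ to imaginary arguments. We say that two holograms $t$ and $t'$ have \emph{the same map} if their maps are proportional on some nonempty open set of $(\bp,\bq)$. By analytic continuation, this implies
\begin{equation}\label{product}
\Phi\check\Phi=\mu\,\Phi'\check\Phi'\quad\text{on }\mathbb{C}^4,\qquad\mu>0 .
\end{equation}
Such identities are the usual starting point of uniqueness questions in phase retrieval \cite{walther,sanz}.

First, the hologram is engraved on a clear slide and receives the whole flux, with $\sigma=0$. This means that $t=1+h$, where $h$ has bounded support and is otherwise arbitrary.

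\emph{Result 1. Let the crystal be thick or thin, and let $L/(2n)<|z|\leq kW/4-L/(2n)$. Then two holograms on a clear slide that have the same map are equal almost everywhere.}

For the source of \cite{devaux} ($710$ nm, $L=0.8$ mm, $W\approx3.7$ mm$^2$), the allowed range of $|z|$ extends from about $0.25$ mm to $8$ m. It contains the $1.5$ mm defocusing assumed there. The proof separates terms by their growth at complex frequencies, an idea used by Maretzke for in-line holography with coherent light \cite{maretzke}.

Passing to the twins preserves the maps and the form of Eq.~\ref{source}, and reverses the sign of $z$. We may therefore assume $\ell_->0$ and $W\geq2\ell_+$. Expanding $t(\bx)t(\by)$ gives $\Phi=\Phi_{00}+\Phi_{h0}+\Phi_{0h}+\Phi_{hh}$, where the indices tell which photons are scattered. The first term is read from Eq.~\ref{source}, and the second follows from a Gaussian integration over $\bp$:
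\begin{align}
\Phi_{00}&=\int d\ell\;m\,e^{A(\bs^2+\bw^2)+2C\bs\cdot\bw+\bd_s\cdot\bs+\bd_i\cdot\bw},\label{p00}\\
\Phi_{h0}&=\int\frac{m\,d\ell}{4\pi A}\,e^{B\bw^2+(\bd_i-C\bd_s/A)\cdot\bw}\int d\bx\;h(\bx)\,e^{-(\bx-\bd_s)^2/(4A)+(\bs+C\bw/A)\cdot\bx},\label{ph0}
\end{align}
with
\begin{equation}\label{ABC}
A=\frac{W+i\ell_0+i\ell}{8},\qquad C=\frac{W+i\ell_0-i\ell}{8},\qquad
B=A-\frac{C^2}{A}=\frac{\ell}{2}\,\frac{W\ell+i(W^2+\ell_0^2+\ell_0\ell)}{W^2+(\ell_0+\ell)^2}.
\end{equation}
The term $\Phi_{0h}$ is obtained by exchanging the photons. Since $W\geq2\ell_+$, Eq.~\ref{ABC} gives, for all slices,
\begin{equation}\label{ineq}
0<\re B<\frac W8,\qquad\frac{d}{d\ell}\re B>0,\qquad\im B>\frac\ell4 .
\end{equation}

We need an elementary endpoint formula. Let $P$ be smooth, with $\re(dP/d\ell)>0$ on $[\ell_-,\ell_+]$. Suppose that $|u_T(\ell)|\leq\exp O\big(1+T(\ell_+-\ell)\big)$, and that $u_T(\ell_+-x/T^2)\to u$ for each $x\geq0$ as $T\to\infty$. The substitution $\ell=\ell_+-x/T^2$ and dominated convergence give
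\begin{equation}\label{endpoint}
T^2\int_{\ell_-}^{\ell_+}e^{T^2[P(\ell)-P(\ell_+)]}u_T(\ell)\,d\ell\longrightarrow\frac{u}{(dP/d\ell)(\ell_+)} .
\end{equation}
A similar formula holds at $\ell_-$ when $\re(dP/d\ell)<0$. For a thin crystal there is no integral, and this step is omitted.

Fix a real unit vector $\be$ and a small angle $\phi>0$. Put $\bw_T=Te^{-i\phi/2}\be$, and keep $|\bs|\leq1$. An index $+$ will mean the value at $\ell_+$. After factoring out the integrand at the dominant endpoint, Eq.~\ref{endpoint} gives, uniformly in $\bs$, $\log|\Phi_{00}|=g_0T^2+O(T)$ and $\log|\check\Phi_{00}|=\check g_0T^2+O(T)$, with
\begin{equation}
8g_0=W\cos\phi+(\ell_0+\ell_+)\sin\phi,\qquad 8\check g_0=W\cos\phi-(\ell_0+\ell_-)\sin\phi .
\end{equation}
For small $\phi$, the real parts of $Be^{-i\phi}$ and $\bar Be^{-i\phi}$ have positive derivatives in $\ell$. Hence $\log|\Phi_{h0}|\leq g_1T^2+O(T)$ and $\log|\check\Phi_{h0}|\leq\check g_1T^2+O(T)$, with
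\begin{equation}
g_1=\re B_+\cos\phi+\im B_+\sin\phi,\qquad\check g_1=\re B_+\cos\phi-\im B_+\sin\phi .
\end{equation}
The terms $\Phi_{0h}$, $\Phi_{hh}$ and their twins are at most $e^{O(T)}$, because $h$ has bounded support. By Eq.~\ref{ineq}, for small $\phi$ we have $\min(g_0,\check g_0)>g_1>\check g_1>0$ and
\begin{equation}\label{gap}
(g_1+\check g_0)-(g_0+\check g_1)=\left(2\im B_+-\frac{\ell_0}{2}\right)\sin\phi>0 .
\end{equation}
This inequality is what separates the hologram from its twin. Among the sixteen terms of $\Phi\check\Phi$, the largest exponent is that of $\Phi_{00}\check\Phi_{00}$, the next is that of $\Phi_{h0}\check\Phi_{00}$, and all the others are strictly smaller. In Eq.~\ref{product}, the largest term forces $\mu=1$ and then cancels. Set $\Delta=h-h'$ and $D_T(\bs)=e^{-g_1T^2}\Phi_{\Delta0}(\bs,\bw_T)$. Dividing what remains by $\check\Phi_{00}$, we find $\eta>0$ such that, for large $T$,
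\begin{equation}\label{small}
|D_T(\bs)|\leq e^{-\eta T^2}\qquad(|\bs|\leq1).
\end{equation}
Eq.~\ref{ph0} also gives $\log|D_T|\leq O(T^{3/2})$ for $|\bs|\leq T^{3/2}$. By Hadamard's three-circles theorem, applied on each complex line through the origin, $\log\max_{|\bs|\leq\varrho}|D_T|$ is convex in $\log\varrho$. At a radius proportional to $T$, the weight of the inner radius $1$ tends to $1/3$. Hence $|D_T(\bs)|\leq e^{-\eta T^2/4}$ for $|\bs|=O(T)$ and $T$ large.

We apply this at $\bs=\bs_0-C_+\bw_T/A_+$, with $\bs_0$ fixed. There $\bs+C\bw_T/A=\bs_0+O\big(T(\ell_+-\ell)\big)$, so Eqs.~\ref{ph0} and \ref{endpoint} give
\begin{equation}
|D_T(\bs)|=e^{O(T)}\left|\int\Delta(\bx)\,e^{-(\bx-\bd_{s+})^2/(4A_+)+\bs_0\cdot\bx}\,d\bx+o(1)\right| .
\end{equation}
The two estimates are compatible only if the integral vanishes. Since $\bs_0$ is arbitrary, $\Delta=0$, which proves Result 1.

We now put the hologram in an opaque mount, so that $t$ itself has bounded support. No unscattered light is left, and another mechanism is needed. We take a thin crystal, with $\sigma\geq0$ and $\beta=\sigma^2+i\ell_0\neq0$. For $\sigma>0$ this is also the usual double-Gaussian model of SPDC. Eqs.~\ref{source} and \ref{map} become, up to a constant,
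\begin{equation}\label{gauss}
\psi(\bx,\by)=f(\bx)f(\by)\,e^{c\,\bx\cdot\by},\qquad f(\bx)=t(\bx)e^{-\alpha\bx^2},\qquad
c=\frac1\beta-\frac1{\beta+W},\qquad2\alpha=\frac1\beta+\frac1{\beta+W}.
\end{equation}
All the entanglement is in $c$. Since $\im(1/c)=\ell_0(W+2\sigma^2)/W$, $c$ is real exactly when $z=0$. In the particular planes where $c$ is purely imaginary \cite{chan}, $G$ is a spectrogram, and the problem is a form of blind ptychography \cite{fannjiang}. Such planes do not exist for $\sigma=0$, and we make no use of them.

Let $\Omega$ be the convex hull of the support of $t$, and $H(\bxi)=\max_{\bx\in\Omega}\bxi\cdot\bx$ its support function. Write $\be=(\cos\theta,\sin\theta)$ and $\be_\perp=d\be/d\theta$. By convexity, for almost every $\theta$ the point $\bb(\theta)=\nabla H(\be)$ of $\Omega$ farthest along $\be$ is unique, and it is differentiable in $\theta$, with $d\bb/d\theta=r(\theta)\be_\perp$. The number $r(\theta)\geq0$ is the radius of curvature. We call $\Omega$ \emph{curved} if $r>0$ on a set of angles of positive measure. One arc of a circle in its boundary is enough.

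\emph{Result 2. (a) If $z\neq0$ and $\Omega$ is curved, the holograms of bounded support that have the same map as $t$ are exactly
\begin{equation}\label{gauge}
t'(\bx)=\mathrm{const}\times t(\bx-\bt)\,e^{2\bt\cdot\bx/(\beta+W)},\qquad\bt\in\mathbb{R}^2 .
\end{equation}
If $t'$ has the same hull as $t$, or if both are pure phase holograms where they transmit, then $\bt=0$.
(b) Let $z=0$ and $\sigma>0$, and let $\Omega$ have a smooth boundary of positive curvature. The map distinguishes all holograms of hull $\Omega$, up to a constant factor, if and only if $\Omega$ has no center of symmetry.
(c) Without entanglement ($c=0$), it does so for no $\Omega$.}

Eq.~\ref{gauge} is equivalent to $f'(\bx)\propto f(\bx-\bt)e^{-c\bt\cdot\bx}$. It is a rigid translation of $\psi$, which no far-field intensity can reveal. It moves the hull by $\bt$ and tilts the modulus exponentially, which gives the last assertion of (a). In particular, every phase hologram behind a round iris is determined up to a global phase, however rough it is, even if the iris is unknown.

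For the proof, let $f_1,f_2,f_3,f_4$ denote $f,\check f,f',\check f'$. Let $F_j(\bs)=\int f_j(\bx)e^{\bs\cdot\bx}d\bx$, and let $H_j,\bb_j,r_j$ refer to the hull of $f_j$. Fix an angle at which all the $\bb_j$ exist. We first show that a complex frequency can confine one photon to the edge of the hologram: there are points $\bs_\nu\in\mathbb{C}^2$ and constants $a_{j\nu}\neq0$ such that
\begin{equation}\label{edge}
a_{j\nu}F_j(\bs_\nu+\bxi)\longrightarrow e^{\bb_j\cdot\bxi}\qquad(\nu\to\infty,\ j=1,\dots,4),
\end{equation}
uniformly for $\bxi$ in compact subsets of $\mathbb{C}^2$.

By the theorem of supports (\cite{hormander1}, Theorem 4.3.3), the support function of $f_1*f_2*f_3*f_4$ is $\sum_jH_j$. This convolution is thus not zero almost everywhere in the half-plane $\bx\cdot\be>\sum_jH_j(\be)-1/\nu$. The same is true of its partial Fourier transform along $\be_\perp$, at a suitable real frequency. For an integrable function $u$ of one variable with bounded support, $\limsup_{T\to\infty}T^{-1}\log|\int u(x)e^{Tx}dx|$ is the upper end of the support (Paley--Wiener). Hence there is a point $\bo_\nu$ with $\re\bo_\nu=T_\nu\be$, $T_\nu\geq\nu$, such that
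\begin{equation}\label{lower}
\sum_jU_j(\bo_\nu)\geq-\frac{T_\nu}{\nu},\qquad\text{where}\quad U_j(\bs)=\log|F_j(\bs)|-\bb_j\cdot\re\bs .
\end{equation}
The $U_j$ are subharmonic, and $U_j(\bs)\leq H_j(\re\bs)-\bb_j\cdot\re\bs+O(1)$. Put $R_\nu=T_\nu/\sqrt\nu$. As $H_j$ is homogeneous and differentiable at $\be$, we have $U_j\leq o(R_\nu)$ on the ball of center $\bo_\nu$ and radius $R_\nu$. At the center $U_j\leq O(1)$, so Eq.~\ref{lower} gives $U_j(\bo_\nu)\geq-o(R_\nu)$ for each $j$. By the mean-value inequality, $R_\nu^{-1}U_j(\bo_\nu+R_\nu\,\cdot)$ tends to $0$ in $L^1$ on the unit ball. When subharmonic functions converge in $L^1_{\rm loc}$, so do their gradients (\cite{hormander2}, Theorem 3.2.13). Therefore the mean $\epsilon_\nu$ of $\sum_j|\nabla U_j|$ over the ball of radius $R_\nu/2$ tends to $0$.

Choose $\varrho_\nu\to\infty$ with $\varrho_\nu\leq R_\nu/4$ and $\varrho_\nu^4\epsilon_\nu\to0$. By averaging over centers in the ball of radius $R_\nu/4$, we find $\bs_\nu$ such that the integral of $\sum_j|\nabla U_j|$ over $|\bs-\bs_\nu|\leq\varrho_\nu$ is $O(\varrho_\nu^4\epsilon_\nu)$. By Poincar\'e's inequality, $U_j(\bs_\nu+\cdot)$ minus a constant then tends to $0$ in $L^1_{\rm loc}(\mathbb{C}^2)$. So, after normalization, the entire functions $F_j(\bs_\nu+\bxi)e^{-\bb_j\cdot\bxi}$ are locally bounded, and their limit functions have modulus $1$, hence are constant. Passing to a subsequence proves Eq.~\ref{edge}.

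From Eq.~\ref{gauss}, $\Phi(\bs,\bw)=\int f_1(\by)e^{\bw\cdot\by}F_1(\bs+c\by)\,d\by$, with $\by$ bounded. Eq.~\ref{edge} then gives $a_{1\nu}\Phi(\bs_\nu,\bw)\to F_1(\bw+c\bb_1)$. The other three factors of Eq.~\ref{product} behave in the same way, with $\bar c$ in place of $c$ for the twins. None of the limits vanishes identically, so
\begin{equation}\label{key}
F_1(\bw+c\bb_1)\,F_2(\bw+\bar c\bb_2)=a(\theta)\,F_3(\bw+c\bb_3)\,F_4(\bw+\bar c\bb_4),\qquad a(\theta)\neq0 .
\end{equation}
The theorem of supports, applied to this identity, gives $H_1+H_2=H_3+H_4$. We can thus define $\bt=\bb_3-\bb_1=\bb_2-\bb_4$.

With coherent light, ambiguities arise because factors can be exchanged between a function and its twin. In Eq.~\ref{key} these factors move relative to one another as $\theta$ varies, and this prevents the exchange. Precisely, suppose that
\begin{equation}\label{cond}
c\,r_1(\theta)\neq\bar c\,r_4(\theta)
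\end{equation}
on a set $\Theta$ of positive measure, on which we may assume that all the $\bb_j$ exist. We claim that, for some $\theta\in\Theta$, the zero sets of $F_1(\cdot+c\bb_1)$ and $F_4(\cdot+\bar c\bb_4)$ share no irreducible component.

A shared component means that $Z=Z'+\boldsymbol\Gamma(\theta)$, where $\boldsymbol\Gamma=c\bb_1-\bar c\bb_4$ and $Z,Z'$ are irreducible components of the zero sets of $F_1,F_4$. There are countably many pairs $(Z,Z')$. For each pair, the translations taking $Z'$ to $Z$, if any, form a coset of the closed group of translations that preserve $Z$. If this group is discrete, the coset is countable. Otherwise the group contains a real line. By analyticity $Z$ then contains a complex line, and by irreducibility it equals that line, so the coset is a complex line too. In all cases, the unwanted values of $\boldsymbol\Gamma$ lie on countably many complex lines $\mathbf{n}\cdot\bw=\mathrm{const}$. Consider the angles of $\Theta$ for which $\boldsymbol\Gamma$ lies on one such line. At a non-isolated angle of this set,
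\begin{equation}
0=\mathbf{n}\cdot\frac{d\boldsymbol\Gamma}{d\theta}=(c\,r_1-\bar c\,r_4)\;\mathbf{n}\cdot\be_\perp ,
\end{equation}
which holds for at most two angles. The isolated angles are countable. Only countably many angles of $\Theta$ are therefore excluded, and the claim follows.

At an angle that is not excluded, comparing multiplicities in Eq.~\ref{key} shows that $Q(\bw)=F_3(\bw+c\bt)/F_1(\bw)$ is entire. So is its twin $\check Q(\bw)=\overline{Q(-\bar\bw)}=F_4(\bw-\bar c\bt)/F_2(\bw)$. Eq.~\ref{key} now reads $a(\theta)\,Q(\bw+c\bb_1)\,\check Q(\bw+\bar c\bb_2)=1$, so $Q$ has no zeros. An entire quotient of functions of exponential type is of exponential type (Lindel\"of--Malgrange), whence $Q(\bw)\propto e^{\boldsymbol\lambda\cdot\bw}$ with $\boldsymbol\lambda\in\mathbb{C}^2$. Putting $\bw=\bs_\nu+\bxi$ and using Eq.~\ref{edge} gives $\boldsymbol\lambda=\bb_3-\bb_1=\bt$. Thus $f'(\bx)e^{c\bt\cdot\bx}\propto f(\bx-\bt)$, which is Eq.~\ref{gauge}.

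It remains to check Eq.~\ref{cond}. In case (a), $\im(c\,r_1-\bar c\,r_4)=(r_1+r_4)\im c$ is nonzero wherever $r_1>0$. In case (b), $c$ is real and nonzero and the hulls are equal, so the condition is $r(\theta)\neq r(\theta+\pi)$. By continuity, it holds on an interval unless it fails everywhere. Since $r=H(\be)+d^2H(\be)/d\theta^2$, failure everywhere means that $H(\be)-H(-\be)$ is linear in $\be$, that is, $\Omega$ has a center $\bx_0$. In that event $\check f(\bx-2\bx_0)e^{-2c\bx_0\cdot\bx}$ has the same hull and the same map as $f$, and it is not proportional to $f$ if the support of $f$ is not symmetric. In case (c), let $\delta_\Omega$ be the distance to the complement of $\Omega$, and let $a>0$. The two functions $f=(\partial_{x_1}\pm a)\delta_\Omega$ have hull $\Omega$ and the same Fourier modulus, and they are not proportional. This completes the proof of Result 2.

Next, we show that the inversion can be explicit and can use real frequencies only. Let the mount be an iris $|\bx|\leq R$, let $c=\gamma+i\kappa$ with $\kappa\neq0$, and put $\rho=2\kappa R$.

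\emph{Result 3. Suppose that $t$, restricted to the disc, is continuous and nonzero at almost every point of the rim. Then it is given, up to a constant factor, by Eqs.~\ref{auto}--\ref{inverse}.}

This covers all pixelated phase holograms. Two classical ideas are involved: the border of an autocorrelation isolates extreme points of the object \cite{fienup}, and a spectrum can be rebuilt from its products with shifted copies \cite{knox}. Here the shifted copies are produced by the entanglement.

Scale $G$ and $f$ so that $\int G=\int|\psi|^2=1$. The transform $\mathcal{A}(\bu,\bv)=\int G\,e^{i\bp\cdot\bu+i\bq\cdot\bv}d\bp\,d\bq$ is the autocorrelation of $\psi$, and it vanishes unless $|\bu|,|\bv|\leq2R$. With $h_\bu(\bx)=f(\bx+\bu/2)\overline{f(\bx-\bu/2)}$, Eq.~\ref{gauss} gives
\begin{equation}\label{auto}
\mathcal{B}(\bu,\bv)\equiv e^{-\gamma\bu\cdot\bv/2}\mathcal{A}(\bu,\bv)=\int h_\bu(\bx)\,h_\bv(\by)\,e^{2\gamma\bx\cdot\by+i\kappa(\bx\cdot\bv+\bu\cdot\by)}\,d\bx\,d\by .
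\end{equation}
For $\bu_\varepsilon=2R(1-\varepsilon)\be$, the function $h_{\bu_\varepsilon}$ is supported in the overlap of two discs. This overlap is symmetric about the origin, lies in $|\bx|^2\leq2\varepsilon R^2$, and has a known area $S_\varepsilon\geq2R^2\varepsilon^{3/2}$. On it, $h_{\bu_\varepsilon}$ tends uniformly to $K(\be)=f(R\be)\overline{f(-R\be)}\neq0$, for almost every $\be$. Hence, with $\bu'_\varepsilon$ built on a second direction $\be'$,
\begin{equation}\label{limits}
\lim_{\varepsilon\to0}\frac{\mathcal{B}(\bu_\varepsilon,\bu'_\varepsilon)}{S_\varepsilon^2}=K(\be)K(\be'),\qquad
\lim_{\varepsilon\to0}\frac{\mathcal{B}(\bu_\varepsilon,\bv)}{S_\varepsilon}=K(\be)\chi_\be(\bv),\qquad\chi_\be(\bv)=\int h_\bv(\by)e^{i\rho\be\cdot\by}d\by .
\end{equation}
The first limit gives $K$ up to one overall sign, and the second then gives $\chi_\be$ up to that sign. Define $M(\bq,\bq')=\widetilde f(\bq)\overline{\widetilde f(\bq')}$. Changing variables to $\by\pm\bv/2$ shows that
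\begin{equation}\label{shear}
M\left(\bq-\tfrac12\rho\be,\ \bq+\tfrac12\rho\be\right)=\int\chi_\be(\bv)\,e^{-i\bq\cdot\bv}d\bv .
\end{equation}
By continuity, $M$ is known for all pairs of frequencies at distance $|\rho|$. A single coincidence map thus contains shearing interferograms of the spectrum in every direction. For a collinear source at $710$ nm with $\sigma=0$ and $W\gg\ell_0$, the values $R=0.5$ mm and $z=100$ mm give a shear $|\rho|/2\pi\approx7$ mm$^{-1}$.

Choose $\bq_0$ such that $M(\bq_0,\cdot)$ does not vanish identically on the circle of radius $|\rho|$ around $\bq_0$. Being analytic, it has finitely many zeros there. For $|\bq-\bq_0|\leq2|\rho|$, let $\bq'$ be a point at distance $|\rho|$ from both $\bq$ and $\bq_0$. Then, for almost every such $\bq$,
\begin{equation}\label{inverse}
\frac{\widetilde f(\bq)}{\widetilde f(\bq_0)}=\frac{M(\bq,\bq')}{M(\bq_0,\bq')} ,
\end{equation}
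and the unknown sign cancels. Repeating this step from new centers covers the frequency plane. An inverse Fourier transform gives $f$, and hence $t=fe^{\alpha\bx^2}$, which proves Result 3.

Finally, we consider a finite even number $N$ of independent frames, taken with photon-counting cameras that resolve and cover the pattern. We model the detected pairs as a Poisson process of density $n_2G$, with $n_2$ calibrated. Unpaired photons and dark counts are independent Poisson processes, and each camera has on average at most $n_1$ counts per frame. For frame $j$, let $X_j=\sum e^{i\bp\cdot\bu}$ over the signal counts and $Y_j=\sum e^{i\bq\cdot\bv}$ over the idler counts. By Campbell's formula, $\langle X_jY_j\rangle-\langle X_j\rangle\langle Y_j\rangle=n_2\mathcal{A}$. The difference $X_2-X_1$ is a centered compound Poisson variable, with rate at most $2n_1$ and jumps of modulus $1$. Its fourth absolute moment is therefore at most $2n_1+3(2n_1)^2$, and likewise for $Y_2-Y_1$. With the Cauchy--Schwarz inequality, we obtain an unbiased estimator and a bound on its variance at each $(\bu,\bv)$:
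\begin{equation}\label{noise}
\widehat{\mathcal{A}}=\frac1{n_2N}\sum_{j=1}^{N/2}(X_{2j}-X_{2j-1})(Y_{2j}-Y_{2j-1}),\qquad
\big\langle|\widehat{\mathcal{A}}-\mathcal{A}|^2\big\rangle\leq\delta^2\equiv\frac{6n_1^2+n_1}{n_2^2N}.
\end{equation}

Suppose that $t$ is twice continuously differentiable near the rim. The terms linear in $\bx$ in Eq.~\ref{auto} cancel on the symmetric overlap, so both quotients in Eq.~\ref{limits} are within $O(\varepsilon)$ of their limits. Their statistical errors are $O(\delta\varepsilon^{-3})$ and $O(\delta\varepsilon^{-3/2})$. Taking $\varepsilon=N^{-1/8}$, Eq.~\ref{inverse} is estimated with an error $O(N^{-1/8})$ in probability, wherever its denominator is nonzero. If the hologram has a blank margin of any width, $K$ is constant and the first quotient is not needed. Then $\varepsilon=N^{-1/5}$ gives an error $O(N^{-1/5})$. No smoothness is required in the interior.

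For a phase hologram on a known grid of square pixels, the usual shot-noise rate is reached. The pixel phases, taken modulo a common phase, form a flat torus with points $\varphi$. The smooth map $\varphi\mapsto\mathcal{A}_\varphi\in L^2$ is injective by Result 3. Its differential is also injective. Indeed, $\mathcal{B}$ is a polynomial in the pixel values and their conjugates, and the limits in Eq.~\ref{limits} hold coefficient by coefficient, so they can be differentiated. A variation that leaves $\mathcal{A}$ unchanged to first order therefore leaves unchanged $K^2$, then $K$, $M$ and the ratio in Eq.~\ref{inverse}. By analyticity, the variation of $f$ is proportional to $f$, so it is a common phase. An injective immersion of a compact manifold has a Lipschitz inverse: $\|\mathcal{A}_\varphi-\mathcal{A}_{\varphi'}\|\geq\Lambda\operatorname{dist}(\varphi,\varphi')$ for some $\Lambda>0$. The least-squares fit $\widehat\varphi$ on $|\bu|,|\bv|\leq2R$ satisfies $\|\mathcal{A}_{\widehat\varphi}-\mathcal{A}_\varphi\|\leq2\|\widehat{\mathcal{A}}-\mathcal{A}_\varphi\|$. With Eq.~\ref{noise},
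\begin{equation}\label{rate}
\big\langle\operatorname{dist}(\widehat\varphi,\varphi)^2\big\rangle^{1/2}\leq\frac{8\pi R^2}{\Lambda}\,\frac{\sqrt{6n_1^2+n_1}}{n_2\sqrt N}
\end{equation}
for every phase hologram on the grid. The derivatives of $\mathcal{A}_\varphi$ with respect to $\varphi$ depend continuously, and uniformly in $\varphi$, on the normalized illumination in $L^2$ over the iris. Eq.~\ref{rate} thus remains true, with $\Lambda/2$, for any known illumination close enough to the Gaussian one. This includes Eq.~\ref{source} for a short enough crystal.

\section{Conclusion}

In summary, once the hologram is defocused, the coincidences recorded by two far-field cameras determine its complex transmission, and not only the power spectrum of its square. This holds for every hologram on a clear slide, with sinc phase matching and walk-off, and for every hologram with a curved outline under Gaussian illumination. Behind a round iris the inversion is explicit, and its error decreases as a power of the number of frames.

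Some limits should be stated. Results 1 and 2 concern exact data and come with no stability estimate. We have not bounded $\Lambda$ in terms of the number of pixels, and Eq.~\ref{limits} uses a small part of the signal, so the number of frames needed in practice is left open. We also claim no advantage in sensitivity over classical interferometry. The results do guarantee that an exact fit of the whole map is the true hologram, up to the stated trivial changes, which could be useful in reference-free phase microscopy and adaptive optics with photon pairs.

\end{document}
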